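\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\EEE}{\mathcal{E}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\Oc}{\mathcal{O}^{\mathrm{cris}}}
\newcommand{\Ic}{\mathcal{I}^{\mathrm{cris}}}
\newcommand{\Acris}{A_{\mathrm{cris}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DDfun}{\mathbf{DD}}
\newcommand{\pr}{\mathrm{pr}}
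\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\ul}{\underline}

\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\CRIS}{CRIS}
\DeclareMathOperator{\DDcat}{DD}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Divided Dieudonn\'e crystals via Tate modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Lau's theorem that $p$-divisible groups over an $F$-finite and $F$-nilpotent scheme of characteristic $p$ are equivalent to divided Dieudonn\'e crystals. The functor is given by a formula, and the deformation theory in the original proof is replaced by Cartier duality and one computation with the Artin--Hasse exponential.
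\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$, and for a scheme $X$ of characteristic $p$ write $\BT(X)$ for the category of $p$-divisible groups over $X$. Crystalline cohomology in degree zero defines a ring $\Oc$ on the category of $X$-schemes. It is a sheaf for the $\pr$-topology, in which one may localize and adjoin $p$-power roots. It has a Frobenius $\sigma$, an ideal $\Ic$ with quotient $\OOO_X$, and a $\sigma$-linear map $\sigma_1:\Ic\to\Oc$ such that $p\sigma_1=\sigma$ and $\sigma_1(p)=1$; details are recalled in Section \ref{Se:coord}. The following objects were introduced by Lau \cite{La}.

\begin{Defn}
\label{De:DD}
A divided Dieudonn\'e crystal over $X$ consists of $\pr$-sheaves of $\Oc$-modules $\MMM_1\subseteq\MMM$ and $\sigma$-linear maps $\Phi:\MMM\to\MMM$ and $\Phi_1:\MMM_1\to\MMM$, subject to three conditions.
\begin{enumerate}
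\item[(a)] $\MMM$ is finite locally free over $\Oc$, while $\MMM/\MMM_1$ is killed by $\Ic$ and is finite locally free over $\OOO_X$.
\item[(b)] $\Phi_1(ax)=\sigma_1(a)\Phi(x)$ for all sections $a$ of $\Ic$ and $x$ of $\MMM$.
\item[(c)] The images of $\Phi$ and $\Phi_1$ together generate $\MMM$.
\end{enumerate}
\end{Defn}

These form a category $\DDcat(X)$. Condition (b) gives $\Phi(x)=\Phi_1(px)$. Hence the image of $\Phi_1$ suffices in (c), and a morphism is a linear map that respects $\MMM_1$ and $\Phi_1$. The basic example is $\mathbf 1=(\Oc,\Ic,\sigma,\sigma_1)$.

For $G\in\BT(X)$ let $T_pG=\varprojlim G[p^n]$ be the Tate module, a flat affine group scheme over $X$. We put
\begin{equation}
\label{Eq:DD}
\DDfun_X(G)=\bigl(\sHom(T_pG,\Oc),\ \sHom(T_pG,\Ic),\ \Phi,\ \Phi_1\bigr),
\end{equation}
where $\sHom$ is the sheaf of additive maps, $\Phi(f)=\sigma\circ f$, and $\Phi_1(f)=\sigma_1\circ f$. One says that $X$ is $F$-finite if its Frobenius $\phi$ is a finite morphism, and $F$-nilpotent if $\Ker(\phi:R\to R)$ is a nilpotent ideal for each affine open $\Spec R\subseteq X$. Our aim is to reprove \cite[Theorem 1.3]{La} in the following form.

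\begin{Thm}[Lau]
\label{Th:main}
Over any $\FF_p$-scheme $X$, formula \eqref{Eq:DD} defines a contravariant functor
\[
\DDfun_X:\BT(X)\to\DDcat(X),
\]
which commutes with base change and refines the Dieudonn\'e crystal with its Frobenius and Hodge filtration. It is an anti-equivalence whenever $X$ is $F$-finite and $F$-nilpotent.
\end{Thm}

The two assertions are Proposition \ref{Pr:functor} and Theorem \ref{Th:equiv}. The prime $2$ is allowed, and the functor is the same as Lau's (Remark \ref{Rk:same}).

\subsection*{Outline of the proof}

The central computation concerns the sheaf $\LLL=\Ker(\sigma_1-1:\Ic\to\Oc)$. Recall that an $\FF_p$-algebra is semiperfect if its Frobenius is onto.

\begin{Prop}
\label{Pr:Int-fixed}
(Proposition \ref{Pr:fixed})
On $F$-nilpotent semiperfect rings, the functors $\LLL$ and $T_p\mu_{p^\infty}$ are isomorphic.
\end{Prop}

It is a formal consequence of \eqref{Eq:DD} that morphisms from the dual of $\DDfun_X(H^\vee)$ to $\DDfun_X(G)$ are biadditive maps $T_pG\times T_pH^\vee\to\LLL$. Over an $F$-nilpotent semiperfect ring we may replace $\LLL$ by $T_p\mu_{p^\infty}$, and Cartier duality identifies these maps with $\Hom(G,H)$. This gives full faithfulness. A geometric series shows that every divided Dieudonn\'e crystal over a semiperfect ring comes locally from a perfect ring, and essential surjectivity follows. The general case is obtained by descent.

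Besides standard facts on descent, divided powers and Witt vectors, we quote three results: the existence of $\sigma_1$, without which the theorem cannot be stated; the local freeness of the Dieudonn\'e crystal (Theorem \ref{Th:BBM}); and the classification over perfect rings (Theorem \ref{Th:Gabber}). All three are also inputs of the original proof. No result of \cite{La} or of its predecessor \cite{La18} is assumed.

\subsection*{Comparison with the known proofs}

In \cite{La} the functor is imported from \cite[Theorem 6.3]{La18}. For a semiperfect ring $R=R^\flat/J$, the equivalence is proved by passing from $\Acris(R)$ to frames built on the weak lifts of \cite{La18}, constructing relative frames for the thickenings in the tower $R^\flat/J^{p^n}$, matching their deformation theory with the Grothendieck--Messing theorem, and taking a limit of $2$-cartesian squares of categories. The present proof has none of these steps.

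There are now also classifications over arbitrary $p$-nilpotent rings, by $F$-gauges \cite{GM} and by sheared displays \cite{HL}. The first rests on derived algebraic geometry. The second constructs its functor using the smoothness of the stacks of truncated Barsotti--Tate groups, and again reduces to perfect rings by the Grothendieck--Messing theorem. To obtain Theorem \ref{Th:main} from either one, a comparison with $\DDcat(X)$ is needed in addition.

\subsection*{Sources of the method}

Describing Dieudonn\'e modules by maps to $\Oc$ belongs to the syntomic approach of Fontaine--Messing \cite{FM} and Breuil \cite{Br}. The reduction of full faithfulness to homomorphisms $\QQ_p/\ZZ_p\to\mu_{p^\infty}$ goes back to de Jong--Messing \cite{JM} and Scholze--Weinstein \cite{SW}. The closest earlier work is that of Ansch\"utz--Le Bras \cite{ALB}: our Proposition \ref{Pr:ff} adapts their full faithfulness argument over quasi-syntomic rings, which they attribute to Mathew; see also \cite{Mo}. Their input is the identification of $\ZZ_p(1)$ in \cite{BMS, BL}, which gives the analogue of Proposition \ref{Pr:Int-fixed} for quasiregular semiperfect rings. For such rings $\Acris$ is torsion free.

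The contribution here is to run this argument in the presence of $p$-torsion, using a direct proof of Proposition \ref{Pr:Int-fixed} and the fact that Tate modules inherit $F$-nilpotence. The estimates for $\sigma_1$ in Section \ref{Se:fixed} are variants of those in \cite[\S4.2]{SW} and \cite[\S6.1]{La}. The group $\hat W(J)$ used there is familiar from sheared Witt vectors \cite{BMV, HL}, and Proposition \ref{Pr:Int-fixed} is parallel to the case $G=\mu_{p^\infty}$ of \cite[Theorem A]{HL}. Lemma \ref{Le:lift} is an instance of the successive approximation of \cite{Zi, La10}. The descent step, including Lemma \ref{Le:Fnil}(a) and Lemma \ref{Le:modules}, follows \cite{La}.

\bigskip
\noindent
Sections \ref{Se:Fnil} and \ref{Se:coord} are preparatory. We construct the functor in Section \ref{Se:functor}, compute $\LLL$ in Section \ref{Se:fixed}, and prove the equivalence in Section \ref{Se:equiv}.

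\section{$F$-nilpotent rings}
\label{Se:Fnil}

Semiperfectness and $F$-nilpotence pass to localizations, and the residue fields of a semiperfect ring are perfect. We need two more permanence properties.

\begin{Lemma}
\label{Le:Fnil}
Let $R$ be an $F$-nilpotent $\FF_p$-algebra, and let $C$ be either
\begin{enumerate}
\item[(a)] the ring $R[a_1^{1/p^\infty},\ldots,a_r^{1/p^\infty}]$ for some $a_1,\ldots,a_r\in R$, or
\item[(b)] the coordinate ring of $T_pG$ for a $p$-divisible group $G$ over $R$.
\end{enumerate}
Then $C$ is $F$-nilpotent. If $R$ is semiperfect, so is $C$.
\end{Lemma}

\begin{proof}
Factor the Frobenius of $C$ as
\[
C\xrightarrow{\ \alpha\ }C\otimes_{R,\phi}R\xrightarrow{\ \beta\ }C,
\]
where $\beta$ is the relative Frobenius. As $C$ is flat over $R$, the ideal $\Ker\alpha=\Ker(\phi_R)C$ is nilpotent, and $\alpha$ is onto if $R$ is semiperfect. So it is enough to see that $\beta$ is onto with nilpotent kernel.

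In case (a), $C$ has generators $t_{i,n}$ for $n\ge0$ with relations $t_{i,0}=a_i$ and $t_{i,n+1}^p=t_{i,n}$. The source of $\beta$ has the same presentation with $a_i^p$ in place of $a_i$, and $\beta(t_{i,n+1})=t_{i,n}$. Thus $\beta$ is the quotient by the $r$ elements $t_{i,1}-a_i$, whose $p$-th powers vanish.

In case (b), $\beta$ corresponds to the map $T_pG\to T_pG^{(p)}$ induced by the Frobenius $F_G$. This map is an isomorphism onto the kernel of
\[
T_pG^{(p)}\to\Ker F_G,\qquad (y_n)_n\mapsto V_G(y_1),
\]
with inverse $(y_n)_n\mapsto(V_G(y_{n+1}))_n$; here $y_n\in G^{(p)}[p^n]$, and $V_G$ is the Verschiebung. So $\beta$ is the quotient by the ideal generated by the augmentation ideal of $\Ker F_G$. The latter is finitely generated and killed by Frobenius, hence nilpotent.
\end{proof}

\section{Divided Dieudonn\'e crystals in coordinates}
\label{Se:coord}

Let $X$ be an $\FF_p$-scheme. A $p$-root extension of rings is a countable composition of extensions of the form $B\to B[(t_i)]/(t_i^p-a_i)$, for arbitrary families $(a_i)$ in $B$. Together with the Zariski coverings, these generate the $\pr$-topology. The affine semiperfect $X$-schemes are a basis for it.

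Put $\Sigma=\Spec\ZZ_p$ and $\Sigma_n=\Spec\ZZ/p^n$. We use the big crystalline site $\CRIS(X/\Sigma)$ of \cite{BBM} with the fppf topology, and write its objects as $(U,Z)$, where $U$ is an $X$-scheme and $Z$ is a PD thickening of $U$. A presheaf $P$ on $X$-schemes gives a presheaf $\ul P(U,Z)=P(U)$ on this site. In the other direction we have $u_*\FFF(Y)=\Gamma(\CRIS(Y/\Sigma),\FFF)$. The definitions give
\begin{equation}
\label{Eq:adj}
\Hom(\ul P,\FFF)=\Hom(P,u_*\FFF),\qquad u_*\ul P=P.
\end{equation}
One sets $\Oc=u_*\OOO_{X/\Sigma}$ and $\Ic=\Ker(\Oc\to\OOO_X)$. The map $\sigma$ on $\Oc(Y)$ is pullback along the absolute Frobenius of $Y$.

If $(U,Z)$ is affine, a $p$-root extension of $U$ lifts to one of $Z$: lift the elements $a_i$ at each stage. The divided powers extend by flatness. Hence $\pr$-coverings of $U$ lift locally to $\pr$-coverings of $(U,Z)$, and consequently $u_*$ takes $\pr$-sheaves to $\pr$-sheaves.

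\subsection*{Semiperfect rings}

For a semiperfect ring $R$ we use the notation
\[
R^\flat=\varprojlim(R,\phi),\qquad J=\Ker(R^\flat\to R),\qquad W=W(R^\flat),
\]
and $V$ is the Verschiebung of $W$. Let $A=\Acris(R)$ be the $p$-completed PD envelope of $W\to R$ over $\Sigma$, and let $I=\Ker(A\to R)$. The natural map $\iota:W\to A$ is not assumed to be injective; we omit it on Teichm\"uller elements. For $X=\Spec R$, the scheme $\Spec A/p^n$ is the final object of $\CRIS(X/\Sigma_n)$, so $\Oc(X)=A$ and $\Ic(X)=I$. The kernels of $A\to R$ and $W\to R$ lie in the Jacobson radicals. If $R$ is perfect, then $A=W$.

By \cite[Lemma 4.1.8]{SW}, see also \cite[\S2]{Dr}, there is a $\sigma$-linear map $\sigma_1:I\to A$ with $p\sigma_1=\sigma$ which is functorial in $R$. This defines $\sigma_1:\Ic\to\Oc$ on a basis of the topology. For $w\in W$, $a\in J$ and $n\ge1$ we have
\begin{equation}
\label{Eq:sigma1}
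\sigma_1(\iota(Vw))=\iota(w),\qquad
\sigma_1([a]^{[n]})=c_n[a]^{[pn]},\quad c_n=\frac{(pn)!}{p\cdot n!}.
\end{equation}
Indeed, by functoriality it suffices to check these formulas for $R^\flat$ and for $\FF_p[t^{1/p^\infty}]/(t)$ respectively, where $\Acris$ is torsion free.

\begin{Lemma}
\label{Le:modules}
Let $X=\Spec R$ with $R$ semiperfect. The functors $M\mapsto M\otimes_A\OOO_{X/\Sigma}$ and
\[
M\mapsto M\otimes_A\Oc=u_*(M\otimes_A\OOO_{X/\Sigma})
\]
are equivalences from finite projective $A$-modules to finite locally free modules over $\OOO_{X/\Sigma}$ and over $\Oc$. Each $M\otimes_A\Oc$ is free Zariski locally on $X$.
\end{Lemma}

\begin{proof}
By flat descent, finite locally free $\OOO_{X/\Sigma}$-modules are crystals in vector bundles, whether one uses the fppf or the $\pr$-topology. Evaluation at the final objects $\Spec A/p^n$ gives the first equivalence. The displayed equality and the full faithfulness of the second functor hold for free modules, hence for their direct summands. If $f\in R$ and $M\otimes_AR_f$ is free, then $M\otimes_A\Acris(R_f)$ is free by Nakayama's lemma; this is the last assertion.

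Finally let $\MMM$ be a finite locally free $\Oc$-module, and let $\EEE$ be the $\pr$-sheaf $\ul\MMM\otimes_{\ul{\Oc}}\OOO_{X/\Sigma}$. Since $\pr$-coverings lift to thickenings, $\EEE$ is finite locally free. The map of $\pr$-sheaves $\MMM\to u_*\EEE$ is bijective wherever $\MMM$ is free, so it is bijective.
\end{proof}

\subsection*{Matrices and duals}

In the rest of this section $X=\Spec R$ with $R$ semiperfect. For $0\le d\le h$ and $\Psi\in\Mat_h(A)$ define a quadruple $\MMM(d,\Psi)$ by
\begin{gather*}
\MMM=(\Oc)^d\oplus(\Oc)^{h-d},\qquad \MMM_1=(\Oc)^d\oplus(\Ic)^{h-d},\\
\Phi(x,y)=\Psi\cdot(p\sigma(x),\sigma(y)),\qquad \Phi_1(x,y)=\Psi\cdot(\sigma(x),\sigma_1(y)).
\end{gather*}
It satisfies (a) and (b) of Definition \ref{De:DD}. Because $\sigma_1(p)=1$, it satisfies (c) exactly when $\Psi$ is invertible.

\begin{Lemma}
\label{Le:matrix}
Every quadruple over $X$ that satisfies (a) and (b) is Zariski locally isomorphic to some $\MMM(d,\Psi)$.
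\end{Lemma}

\begin{proof}
By Lemma \ref{Le:modules} we may take $\MMM$ to be free. The map $\MMM/\Ic\MMM\to\MMM/\MMM_1$ is a surjection of vector bundles, so locally its source has a basis whose first $d$ members span the kernel. Lift it to a basis $e_1,\ldots,e_h$ of $\MMM$, and let $\Psi$ have the columns $\Phi_1(e_1),\ldots,\Phi_1(e_d),\Phi(e_{d+1}),\ldots,\Phi(e_h)$.
\end{proof}

A Dieudonn\'e module over a perfect ring $R$ is a finite projective $W(R)$-module $M$ with an injective $\sigma$-linear endomorphism whose image contains $pM$.

\begin{Lemma}
\label{Le:perfect}
If $R$ is perfect, then $\MMM\mapsto(\MMM(X),\Phi)$ is a fully faithful functor from $\DDcat(X)$ to Dieudonn\'e modules.
\end{Lemma}

\begin{proof}
Write $M=\MMM(X)$ and $M_1=\MMM_1(X)$. By Lemma \ref{Le:modules}, $\Phi$-equivariant linear maps are the same for the modules $M$ as for the sheaves $\MMM$. What remains is Zariski local, so let $\MMM=\MMM(d,\Psi)$. Since $\sigma$ is an automorphism of the torsion free ring $W(R)$, the map $\Phi$ is injective on $M$, and
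\[
pM\subseteq\Phi(M),\qquad M_1=\Phi^{-1}(pM),\qquad \Phi_1=p^{-1}\Phi\ \text{ on }M_1.
\]
Thus a $\Phi$-equivariant map respects $M_1$ and $\Phi_1|_{M_1}$. As $\MMM_1$ is generated by $M_1$ and $\Ic\MMM$, it is a morphism by (b).
\end{proof}

\begin{Lemma}
\label{Le:dual}
Every $\MMM\in\DDcat(X)$ has a dual $\MMM^t\in\DDcat(X)$, compatible with base change, such that the sheaf of morphisms $\MMM^t\to\mathbf 1$ is $\Ker(\Phi_1-1:\MMM_1\to\MMM)$.
\end{Lemma}

\begin{proof}
This is the usual duality of displays and windows \cite{Zi, La10}. Let $\MMM^t$ be the dual module, and let $\MMM_1^t$ consist of the forms that map $\MMM_1$ into $\Ic$. We require
\[
\langle\Phi_1^t(f),\Phi_1(x)\rangle=\sigma_1\langle f,x\rangle
\qquad(f\in\MMM_1^t,\ x\in\MMM_1).
\]
By (c) there is at most one such $\Phi^t_1$, so it can be constructed locally. For $\MMM=\MMM(d,\Psi)$ we have $\MMM^t_1=(\Ic)^d\oplus(\Oc)^{h-d}$, and $\Phi_1^t(f,g)=(\Psi^{\top})^{-1}\cdot(\sigma_1(f),\sigma(g))$ works. With $\Phi^t(f)=\Phi_1^t(pf)$ this is a divided Dieudonn\'e crystal.

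A linear map $\MMM^t\to\Oc$ is a section $x$ of $\MMM$. It sends $\MMM_1^t$ into $\Ic$ if and only if $x\in\MMM_1$. In that case it is a morphism if and only if $\langle\Phi_1^t(f),x\rangle=\langle\Phi_1^t(f),\Phi_1(x)\rangle$ for all $f\in\MMM^t_1$, which means $x=\Phi_1(x)$.
\end{proof}

\section{Construction of the functor}
\label{Se:functor}

We use the following two results of classical Dieudonn\'e theory. Here $G^\vee$ is the Cartier dual of $G$.

\begin{Thm}[{\cite[3.3.2, 3.3.5, 3.3.10]{BBM}}]
\label{Th:BBM}
For $G\in\BT(X)$, the $\OOO_{X/\Sigma}$-module $\DD(G)=\sExt^1(\ul G,\OOO_{X/\Sigma})$ is finite locally free. One has $\sExt^1(\ul G,\ul{\OOO_X})\cong\ul{\Lie(G^\vee)}$, and the map of vector bundles $\DD(G)_{(X,X)}\to\Lie(G^\vee)$ induced by $\OOO_{X/\Sigma}\to\ul{\OOO_X}$ is surjective.
\end{Thm}

The kernel of this map is the Hodge filtration. The Frobenius $F$ of $\DD(G)$ is pullback along $\phi_X$ followed by $\DD(F_G):\DD(G^{(p)})\to\DD(G)$.

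\begin{Thm}
\label{Th:Gabber}
Over a perfect ring $R$, the functor that sends $G$ to $M=\DD(G)_{W(R)}$ with its Frobenius $F$ is an anti-equivalence from $p$-divisible groups to Dieudonn\'e modules. If $R$ is a field, $M/F^{-1}(pM)$ has length $\dim G^\vee$.
\end{Thm}

For fields see \cite[Chap.~III]{De} and \cite[4.2.14]{BBM}. The general case is due to Gabber; a proof, in covariant form, is published in \cite[Theorem 6.4]{La13}.

\begin{Lemma}
\label{Le:Hom-Ext}
Let $\FFF$ be $\OOO_{X/\Sigma}$ or $\ul{\OOO_X}$. There is an isomorphism of $\Oc$-modules
\[
\sHom(T_pG,u_*\FFF)\cong u_*\sExt^1(\ul G,\FFF),
\]
natural in $X$, $G$ and $\FFF$.
\end{Lemma}

\begin{proof}
Let $(U,Z)$ be affine and $x\in G(U)$. The fibre of $p:G\to G$ over $x$ is a $G[p]$-torsor, hence a syntomic covering of $U$. Syntomic algebras lift Zariski locally along surjections of rings \cite[Tag 00T0]{St}, so $x$ becomes divisible by $p$ on an affine fppf covering of $(U,Z)$. We can repeat this, and also pass to the limit of the resulting tower. Hence the sequences
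\[
0\to\ul{G[p^n]}\to\ul G\xrightarrow{p^n}\ul G\to0,
\qquad
0\to\ul{T_pG}\xrightarrow{p^n}\ul{T_pG}\to\ul{G[p^n]}\to0
\]
are exact for the fppf and the fpqc topology respectively. On $\CRIS(X/\Sigma_n)$, where $\FFF$ is an fpqc sheaf killed by $p^n$, they give isomorphisms
\[
\sExt^1(\ul G,\FFF)\xleftarrow{\ \sim\ }\sHom(\ul{G[p^n]},\FFF)\xrightarrow{\ \sim\ }\sHom(\ul{T_pG},\FFF).
\]
These are compatible as $n$ varies, because $(p,p,\id)$ maps the first sequence for $n+1$ to the one for $n$. So the outer terms are isomorphic on all of $\CRIS(X/\Sigma)$. Now apply $u_*$ and use \eqref{Eq:adj}.
\end{proof}

\begin{Prop}
\label{Pr:functor}
For any $\FF_p$-scheme $X$ and $G\in\BT(X)$, the quadruple $(\MMM,\MMM_1,\Phi,\Phi_1)$ of \eqref{Eq:DD} is a divided Dieudonn\'e crystal, functorial in $G$ and compatible with base change. We have $(\MMM,\Phi)=(u_*\DD(G),F)$, and $\MMM_1$ is the inverse image of the Hodge filtration.
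\end{Prop}

\begin{proof}
Functoriality, base change and condition (b) are evident from \eqref{Eq:DD}. Lemma \ref{Le:Hom-Ext} identifies $\MMM$ with $u_*\DD(G)$ and $\MMM_1$ with the kernel of $u_*\DD(G)\to\Lie(G^\vee)$. If $f\in\MMM(X)$ is viewed as an element of $\Oc(T_pG)$, then $\Phi(f)$ is its pullback along the absolute Frobenius of $T_pG$. That morphism is $T_pF_G$ followed by the projection $T_pG^{(p)}\to T_pG$, so $\Phi=F$.

Conditions (a) and (c) are $\pr$-local, so let $X$ be affine and semiperfect. Then (a) follows from Theorem \ref{Th:BBM} and Lemma \ref{Le:modules}. By Lemma \ref{Le:matrix}, (c) says locally that a matrix over $A$ is invertible, which can be tested at the closed points of $X$. So let $X$ be the spectrum of a perfect field, and let $M_1\subseteq M$ be the global sections. From $p\Phi_1=F$ we get $M_1\subseteq F^{-1}(pM)$. Both submodules have colength $\dim G^\vee$, so they are equal. Therefore $p\Phi_1(M_1)=pM$, and $\Phi_1(M_1)=M$.
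\end{proof}

\begin{Cor}
\label{Co:perfect}
Over a perfect ring, $\DDfun$ is an anti-equivalence.
\end{Cor}

\begin{proof}
Its composite with the fully faithful functor of Lemma \ref{Le:perfect} is the functor of Theorem \ref{Th:Gabber}.
\end{proof}

\begin{Remark}
\label{Rk:same}
On semiperfect rings, Lau's functor is characterized by its compatibility with base change and by the description of $(\MMM,\MMM_1,\Phi)$ in Proposition \ref{Pr:functor}; see \cite[Theorem 6.3]{La18} and \cite[\S6]{La}. It therefore agrees with \eqref{Eq:DD}. We make no use of this below.
\end{Remark}

\section{Fixed points of the divided Frobenius}
\label{Se:fixed}

Let $R$ be semiperfect, with $J$, $W$, $A$, $I$ as in Section \ref{Se:coord}. Denote by $N_0$ the ideal of $A$ generated by all $[a]^{[n]}$ with $a\in J$ and $n\ge1$, and put
\[
N=\Bigl\{\,\sum_{i\ge0}p^iy_i\ \Bigm|\ y_i\in N_0\Bigr\}.
\]
This is an ideal contained in $I$, and it contains every sum $\sum p^iz_i$ with $z_i\in N$.

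\begin{Lemma}
\label{Le:N}
The ideal $N$ has the following properties.
\begin{enumerate}
\item[(i)] $A=\iota(W)+N$ and $I=\iota(VW)+N$.
\item[(ii)] $\sigma_1(N)\subseteq N$ and $\sigma_1^2(N)\subseteq pN$.
\item[(iii)] If $w=(w_0,w_1,\ldots)\in W$ and $\iota(w)\in N$, then $w_i\in J^{p^i}$ for all $i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The kernel of $W\to R$ is generated by $p$ and the $[a]$ with $a\in J$, so its PD envelope is generated over $W$ by the $[a]^{[n]}$. Thus $A=\iota(W)+N_0+pA$, and iteration gives the first equality. If $\iota(w)\in I$, then $w\in[w_0]+VW$ with $w_0\in J$, which gives the second.

(ii) The integer $c_n$ in \eqref{Eq:sigma1} has $p$-adic valuation $n-1$, so $p$ divides $c_{pn}$. By $\sigma$-linearity both inclusions hold for $N_0$, and by continuity for $N$.

(iii) Let $B$ be the quotient of $W$ by $p^n$ and all $[a]$ with $a\in J$. The divided powers on the principal ideal $p\ZZ_p$ extend to $pB$, so $W\to B$ extends to a PD homomorphism $A\to B$. It kills $N$. Hence $w$ is congruent modulo $p^nW=V^nW$ to a finite sum of vectors $[a]x=(a^{p^i}x_i)_i$ with $a\in J$. Each of them has its $i$-th component in $J^{p^i}$ for all $i$. Sums retain this property, because the $i$-th addition polynomial is homogeneous of weight $p^i$ when the $j$-th components have weight $p^j$. So $w_i\in J^{p^i}$ for $i<n$, and $n$ is arbitrary.
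\end{proof}

Now assume that $R$ is also $F$-nilpotent. Since $\Ker\phi_R\cong J/\phi(J)$, this means that $J^q\subseteq\phi(J)$ for some $q$, and then $J^{q^n}\subseteq\phi^n(J)\subseteq J^{p^n}$. Thus $R^\flat=\varprojlim R^\flat/\phi^n(J)$ is $J$-adically complete, and $\phi$ is a homeomorphism for the $J$-adic topology. Put
\[
\hat W(J)=\{w\in W\mid w_i\in J\text{ for all }i,\text{ and }w_i\to0\}.
\]
Lemma \ref{Le:N}(iii) gives
\begin{equation}
\label{Eq:key}
\iota^{-1}(N)\subseteq\hat W(J).
\end{equation}
Let $\AH(t)=\exp(\sum_{i\ge0}t^{p^i}/p^i)\in1+t+t^2\ZZ_{(p)}[[t]]$ be the Artin--Hasse series. By completeness it defines a bijection $J\to1+J$. The next lemma is the presentation of the formal multiplicative group known from Cartier theory.

\begin{Lemma}
\label{Le:AH}
The set $\hat W(J)$ is a subgroup of $W$, and $E(w)=\prod_i\AH(w_i)$ is a homomorphism $\hat W(J)\to1+J$ with kernel $(1-V)\hat W(J)$.
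\end{Lemma}

\begin{proof}
For a nilpotent ideal $\mathfrak n$ of an $\FF_p$-algebra, the Witt vectors over $\mathfrak n$ with finitely many non-zero components form a group $\hat W(\mathfrak n)$ on which $E$ is a homomorphism \cite[Chap.~III]{De}. Since $E(Vw)=E(w)$, we get a complex
\[
0\to\hat W(\mathfrak n)\xrightarrow{1-V}\hat W(\mathfrak n)\xrightarrow{\ E\ }1+\mathfrak n\to0.
\]
If $\mathfrak n^2=0$, then addition is componentwise and $E(w)=1+\sum w_i$, so the complex is exact. Its terms are exact functors of $\mathfrak n$, so it is exact in general. Take the inverse limit over $\mathfrak n=J/J^n$, which is left exact.
\end{proof}

\begin{Prop}
\label{Pr:fixed}
For $F$-nilpotent semiperfect rings $R$ there is a functorial isomorphism of groups
\[
e:\LLL(R)=\{x\in I\mid\sigma_1(x)=x\}\xrightarrow{\ \sim\ }1+J=T_p\mu_{p^\infty}(R).
\]
\end{Prop}

\begin{proof}
Write $x\in\LLL(R)$ as $x=\iota(Vw)+y$ with $w\in W$ and $y\in N$. The equation $\sigma_1(x)=x$ reads
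\begin{equation}
\label{Eq:fixed}
\iota(w-Vw)=y-\sigma_1(y).
\end{equation}
So $w-Vw\in\hat W(J)$ by \eqref{Eq:key}, and we set
\[
e(x)=E(w-Vw).
\]
Another decomposition of $x$ changes $w$ by a vector $w'$ with $\iota(Vw')\in N$. Then $w'\in\hat W(J)$ by \eqref{Eq:key}, so $E(w'-Vw')=1$. Hence $e$ is well defined, and it is visibly a homomorphism and functorial in $R$.

{\it Surjectivity.} For $a\in J$ take $w=(a,a,a,\ldots)$ and $y=\sum_{n\ge0}\sigma_1^n([a])$, which lies in $N$ by Lemma \ref{Le:N}(ii). Then $w-Vw=[a]$ and $y-\sigma_1(y)=[a]$. So \eqref{Eq:fixed} holds, and $x=\iota(Vw)+y$ is a fixed point with $e(x)=\AH(a)$.

{\it Injectivity.} Suppose that $e(x)=1$. As $1-V$ is injective on $W$, Lemma \ref{Le:AH} gives $w\in\hat W(J)$. Thus $x$ lies in the subgroup $N'=\iota(\hat W(J))+N$ of $I$. For $z\in\hat W(J)$ we have $z=[z_0]+V(z_1,z_2,\ldots)$ and hence
\[
\sigma_1(\iota(z))\equiv\iota(z_1,z_2,\ldots)\mod N.
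\]
So $\sigma_1$ preserves $N'$. For large $m$ the vector $(z_m,z_{m+1},\ldots)$ has its components in $\phi(J)$, so it equals $\sigma(z')$ with $z'\in\hat W(J)$. Its image in $A$ is $p\sigma_1(\iota(z'))\in pN'$. Together with $\sigma_1^2(N)\subseteq pN$, this shows that every element of $N'$ is sent into $pN'$ by some power of $\sigma_1$. By induction the same holds with $p^nN'$ in place of $pN'$. Since $x$ is fixed by $\sigma_1$, we get $x\in\bigcap_np^nA=0$.
\end{proof}

\section{The equivalence}
\label{Se:equiv}

\subsection*{Full faithfulness}

\begin{Prop}
\label{Pr:ff}
Over an $F$-nilpotent semiperfect ring $R$, the functor $\DDfun$ is fully faithful.
\end{Prop}

\begin{proof}
Fix a $p$-divisible group $H$ over $R$ and put $\NNN=\DDfun(H^\vee)^t$. For any $p$-divisible group $G$ over $R$ we claim that
\begin{align}
\Hom(\NNN,\DDfun(G))
&\cong\Hom(T_pG,\sHom(T_pH^\vee,\LLL))\label{Eq:ff1}\\
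&\cong\Hom(T_pG,\sHom(T_pH^\vee,T_p\mu_{p^\infty}))\label{Eq:ff2}\\
&\cong\Hom(T_pG,T_pH)\cong\Hom(G,H).\label{Eq:ff3}
\end{align}

By \eqref{Eq:DD}, a morphism $\NNN\to\DDfun(G)$ is an additive map from $T_pG$ to the sheaf of morphisms $\NNN\to\mathbf 1$. By Lemma \ref{Le:dual} that sheaf is the kernel of $\Phi_1-1$ in $\DDfun(H^\vee)$, which is $\sHom(T_pH^\vee,\LLL)$. This is \eqref{Eq:ff1}.

By the Yoneda lemma, a biadditive map from $T_pG\times T_pH^\vee$ to an abelian presheaf $P$ is an element of $P(T_pG\times T_pH^\vee)$ that satisfies one equation in $P(T_pG\times T_pG\times T_pH^\vee)$ and one in $P(T_pG\times T_pH^\vee\times T_pH^\vee)$. These three schemes are Tate modules of $p$-divisible groups over $R$, so their coordinate rings are semiperfect and $F$-nilpotent by Lemma \ref{Le:Fnil}(b). Hence Proposition \ref{Pr:fixed} gives \eqref{Eq:ff2}.

For every $p$-divisible group $K$ we have $T_pK/p^n=K[p^n]$ as fpqc sheaves. Thus $\sHom(T_pH^\vee,\mu_{p^n})=H[p^n]$ by Cartier duality, and $\Hom(T_pG,H[p^n])=\Hom(G[p^n],H[p^n])$. The limit over $n$ gives \eqref{Eq:ff3}.

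All these bijections are natural in $G$, and they commute with base change to $F$-nilpotent semiperfect $R$-algebras. Let $\omega:\NNN\to\DDfun(H)$ correspond to $\id_H$. By naturality, the composite
\begin{equation}
\label{Eq:omega}
\Hom(G,H)\xrightarrow{\DDfun}\Hom(\DDfun(H),\DDfun(G))\xrightarrow{\ \omega^*\ }\Hom(\NNN,\DDfun(G))
\end{equation}
is the bijection just constructed. It remains to see that $\omega$ is an isomorphism.

If $R$ is a perfect field, then by Corollary \ref{Co:perfect} the first arrow of \eqref{Eq:omega} is bijective and $\DDfun(G)$ runs through all objects, so $\omega$ is an isomorphism by the Yoneda lemma. In general it follows that $\omega$ is an isomorphism over each residue field of $R$. Write $\MMM=\DDfun(H)$. By Lemma \ref{Le:modules} and Nakayama's lemma, both $\NNN\to\MMM$ and $\NNN/\NNN_1\to\MMM/\MMM_1$ are bijective. So $\omega$ is an isomorphism.
\end{proof}

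\subsection*{Essential surjectivity}

\begin{Lemma}
\label{Le:lift}
Let $R$ be semiperfect and let $\Psi\in\Mat_h(A)$ be invertible. Then $\MMM(d,\Psi)$ is isomorphic to the base change of a divided Dieudonn\'e crystal over $R^\flat$.
\end{Lemma}

\begin{proof}
By Lemma \ref{Le:N}(i) there is $\tilde\Psi\in\Mat_h(W)$ whose image $\Psi_0=\iota(\tilde\Psi)$ is congruent to $\Psi$ modulo $N$. It is invertible since its image over $R$ is. So $\MMM(d,\tilde\Psi)$ is a divided Dieudonn\'e crystal over $R^\flat$, with base change $\MMM(d,\Psi_0)$.

For $x\in\Mat_h(N)$ the matrix $1+x$ is invertible and congruent to $1$ modulo $I$, so it is an automorphism of the pair $(\MMM,\MMM_1)$. Put $\Delta=\diag(1_d,p1_{h-d})$ and $\Delta'=\diag(p1_d,1_{h-d})$, and let $s=(\sigma,\sigma_1):\MMM_1\to\MMM$, so that the two maps $\Phi_1$ are $\Psi_0s$ and $\Psi s$. For $m\in\MMM_1$ we have
\[
s(xm)=\Delta'\sigma_1(x)\sigma(m)=\Delta'\sigma_1(x)\Delta\,s(m).
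\]
Hence $1+x$ is an isomorphism $\MMM(d,\Psi_0)\to\MMM(d,\Psi)$ provided that $(1+x)\Psi_0=\Psi(1+\Delta'\sigma_1(x)\Delta)$. This equation is $x=y+\Theta(x)$ with
\[
y=(\Psi-\Psi_0)\Psi_0^{-1}\in\Mat_h(N),\qquad
\Theta(x)=\Psi\Delta'\sigma_1(x)\Delta\Psi_0^{-1}.
\]
By Lemma \ref{Le:N}(ii) and $\sigma$-linearity, the additive map $\Theta$ preserves $\Mat_h(N)$, and $\Theta^2$ sends it into $p\Mat_h(N)$. So $x=\sum_{n\ge0}\Theta^n(y)$ is a solution.
\end{proof}

\begin{Cor}
\label{Co:semiperfect}
Over an $F$-nilpotent semiperfect ring, $\DDfun$ is an anti-equivalence.
\end{Cor}

\begin{proof}
By Lemmas \ref{Le:matrix} and \ref{Le:lift} and Corollary \ref{Co:perfect}, every divided Dieudonn\'e crystal comes Zariski locally from a $p$-divisible group. The functor is fully faithful on all affine open subschemes by Proposition \ref{Pr:ff}, so these groups glue.
\end{proof}

\subsection*{Descent}

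\begin{Thm}
\label{Th:equiv}
If the $\FF_p$-scheme $X$ is $F$-finite and $F$-nilpotent, then $\DDfun_X$ is an anti-equivalence.
\end{Thm}

\begin{proof}
Both $\BT$ and $\DDcat$ are $\pr$-stacks, the first by flat descent and the second because it is defined by local conditions on $\pr$-sheaves. So we may take $X=\Spec R$. Choose generators $a_1,\ldots,a_r$ of $R$ over $\phi(R)$ and let $C=R[a_1^{1/p^\infty},\ldots,a_r^{1/p^\infty}]$. This is a $p$-root extension of $R$, and it is semiperfect because it is generated as a ring by $p$-th powers. The tensor powers $C\otimes_RC$ and $C\otimes_RC\otimes_RC$ arise in the same way when the list of generators is repeated. All three rings are $F$-nilpotent by Lemma \ref{Le:Fnil}(a), so $\DDfun$ is an anti-equivalence over each of them by Corollary \ref{Co:semiperfect}. It therefore induces an anti-equivalence between the categories of descent data for $R\to C$, which are $\BT(X)$ and $\DDcat(X)$.
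\end{proof}

\end{document}
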